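\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newtheorem{cl}[thm]{COROLLARY}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\dist}{\mathop{\rm dist}}
\newcommand{\spec}{\mathop{\rm spec}}
\newcommand{\Ran}{\mathop{\rm Ran}}

\begin{document}

\title{\bf Ground States of Strong Impurities in Topologically Ordered Spin Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A gapped quantum system ought to recover from an impurity within a distance set
by the gap, however strong the impurity is. This has been proved for systems
without long-range entanglement, and anyons are known to spoil it for some
boundary conditions. We prove that with open boundary conditions it holds for
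{\it every} localized impurity in every frustration-free system with a uniform
local gap and local topological order, in any dimension. The decay is exponential,
at a rate independent of the impurity, and extends to all states below a sharp
energy threshold. Weak perturbations of such systems also have a ground state that
recovers from the impurity. For weak perturbations of planar commuting projector
models and of stabilizer codes we show that this state is gapped and finitely
degenerate, although it may lie in a different superselection sector.
\end{abstract}

\section{INTRODUCTION}

Place an impurity in an insulator. Near it the ground state may change beyond
recognition, but a few correlation lengths away nothing should have happened.
This expectation goes by the names of `nearsightedness' \cite{PK} and `local
perturbations perturb locally' \cite{BMNS}. Here we prove it for impurities of
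arbitrary strength in a class of spin systems that contains the standard models
of topological order and their weak perturbations.

A spectral gap implies exponential decay of correlations \cite{HK,NS}, and this
controls the response to a weak impurity. A strong impurity can close the gap as
it is turned on, and then there is no perturbative route from the old ground state
to the new one. In a topologically ordered system there is a second difficulty.
The impurity may gain energy by capturing an anyon, anyons are created in pairs,
and the partner has to go somewhere. If it does not bind, the Hamiltonian need
not have any ground state in the Hilbert space of the vacuum. An example is given
in Section \ref{sec:def}.

The first general results assumed the first difficulty away. Bachmann, Michalakis,
Nachtergaele and Sims \cite{BMNS} proved almost exponential relaxation provided
that the gap stays open along a path joining the two Hamiltonians. De Roeck and
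Sch\"utz \cite{DS} made the decay exponential under the same kind of hypothesis.
Henheik, Teufel and Wessel \cite{HTW}, using a theorem of Yarotsky \cite{Ya},
dispensed with that hypothesis for weakly interacting spins, whose ground state is
close to a product. For recent work on long-range interactions see \cite{CMS}.

The work closest to ours is that of Bachmann, De Roeck, Donvil and Fraas
\cite{BDDF}. They ask whether the gap controls the relaxation away from
impurities and boundaries, and they prove stretched exponential relaxation for
frustration-free systems with local topological order whose ground state is
{\it invertible}. Invertibility excludes anyons. It is used to cut a region out of
a state and to sew in the vacuum. They also observe that their conclusion is false
for the toric code: a boundary condition can force one anyon into the interior,
where it may sit anywhere. As far as we know, no positive result has been available
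for strong impurities in systems with anyons, unless the model is exactly solvable
or a gap of the perturbed system is assumed.

Our main point is that trapped energy of this kind is the only obstruction. Consider
\begin{equation}
H^V=\sum_Z h_Z+V ,
\end{equation}
where the $h_Z\geq 0$ are the terms of a frustration-free Hamiltonian with gap
$\gamma$, and $V$ is the impurity. Let $X$ be a cube on which $V$ does not act.
We say that the {\it binding condition} holds for $X$ if
\begin{equation}\label{eq:binding}
\min\spec H^V\ <\ \min\spec\Big(H^V-\sum_{Z\cap X\neq\emptyset}h_Z\Big)+\gamma .
\end{equation}
The right side is a lower bound for the energy of any state with an excitation
in $X$. It plays the part of the ionization threshold of an atom. We show that
(\ref{eq:binding}) forces every ground state to approach the vacuum exponentially
fast inside $X$. Nothing is cut or sewn, so the entanglement of the vacuum is
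irrelevant. In the counterexample of \cite{BDDF} the two sides of
(\ref{eq:binding}) are equal. For a localized impurity and open boundary
conditions, on the other hand, (\ref{eq:binding}) is {\it always} true for
distant cubes. Physically, an unwanted anyon is free to leave through the boundary.

This gives Theorem \ref{t1}. Theorem \ref{t2} removes the assumption of frustration
freeness for weak perturbations, an extension that was proposed, for the
invertible case, in \cite{BDDF}. Theorem \ref{t3} says that in many cases the
ground state with the impurity is again gapped. It applies, for instance, to the
toric code in a weak magnetic field of any direction, with any local impurity.

Three limitations should be stated. We do not treat arbitrary gapped Hamiltonians,
and we need a uniform gap on cubes, whereas \cite{BDDF} allows it to close
polynomially. Extended impurities and other boundary conditions are covered only
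when (\ref{eq:binding}) holds; by the counterexample, some such restriction is
necessary. Finally, the decay rate in Theorem \ref{t1} is explicit but the
prefactor is not, because we have no general bound on the distance beyond which
(\ref{eq:binding}) sets in.

Section \ref{sec:def} contains the definitions and the three theorems. The
binding condition is verified in Section \ref{sec:bind}. Section \ref{sec:decay}
contains the decay estimate on which everything rests, and Theorem \ref{t1}
follows in Section \ref{sec:proof1}. In Section \ref{sec:dim} we show that states
with no distant excitations form a finite-dimensional space, and in Section
\ref{sec:proof2} we prove Theorems \ref{t2} and \ref{t3}. The Appendix rewrites a
weakly perturbed model in frustration-free form.

\section{DEFINITIONS AND MAIN THEOREMS}\label{sec:def}

Each site of $\Z^d$ carries a Hilbert space of dimension $D<\infty$. The
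observables in a finite set $X$ form the matrix algebra $\A_X$, and $\A$ is the norm
closure of the union of these algebras. The normalized partial trace from $\A$
onto $\A_X$ is denoted by $\E_X$. Distances are measured in the maximum norm. A
{\it cube} is a set $B_r(x)=\{y:|y-x|\leq r\}$ with $r=0,1,2,\dots$, and
$\Lambda_L=B_L(0)$. We write $|Z|$ for the cardinality and $d_Z$ for the diameter
of $Z$. An element of $\A$ and its image in a representation are denoted by the
same letter.

An interaction is a family of operators $h_Z\in\A_Z$, $h_Z\geq0$, indexed by the
finite nonempty sets. Put
$$
H_X=\sum_{Z\subset X}h_Z ,
$$
let $P_X$ be the projection onto the kernel of $H_X$, and let $Q_X=1-P_X$. We make
three assumptions, with constants $\kappa>0$, $0<\beta\leq1$ and $0<\gamma\leq1$.

\medskip
(H1) {\it Short range.} $\displaystyle J=\sup_x\sum_{Z\ni x}\|h_Z\|\,
e^{\kappa d_Z^\beta}<\infty$.

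\smallskip
(H2) {\it Local gap.} $H_X\geq\gamma Q_X$ for every cube $X$.

\smallskip
(H3) {\it Local topological order} \cite{MZ,NSY}. There is a state $\omega$, the
vacuum, with $\omega(h_Z)=0$ for all $Z$, and a constant $C_0$ such that for all
$x,k,r$ and all $A\in\A_{B_k(x)}$
\begin{equation}\label{eq:ltqo}
\big\|P_{B_{k+r}(x)}\,(A-\omega(A))\,P_{B_{k+r}(x)}\big\|
\leq C_0(1+k)^de^{-\kappa r}\|A\| .
\end{equation}

By a {\it finite range model} we mean an interaction made of uniformly bounded
terms $0\leq h_x\in\A_{B_{R_0}(x)}$, one for each site, where $h_x$ is assigned to the
set $Z=\{x\}\cup\mathop{\rm supp}h_x$. Then (H1) holds with $\beta=1$. This is the
case to keep in mind, but $\beta<1$ is needed in Section \ref{sec:proof2}.

An {\it impurity} is a selfadjoint $V\in\A$ such that, for some constant $C_V$,
\begin{equation}\label{eq:V}
\|V-\E_{\Lambda_j}V\|\leq C_Ve^{-\kappa j^\beta}\qquad\mbox{for all }j .
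\end{equation}
Every local selfadjoint operator qualifies. The Hamiltonian with open boundary
conditions and its ground state energy are
$$
H^V_L=H_{\Lambda_L}+V,\qquad E_L=\min\spec H_L^V .
$$
The numbers $E_L$ increase with $L$ and are at most $\omega(V)$. Let $E$ be their
limit. The energy of a state $\rho$ of the infinite system is
$$
{\mathcal E}(\rho)=\rho(V)+\sum_Z\rho(h_Z)=\sup_L\rho(H^V_L) .
$$
We shall see in Lemma \ref{lm:min} that the minimum of ${\mathcal E}$ is $E$, and
that in the GNS representation of any state of finite energy $H_L^V$ converges to
a selfadjoint operator $H^V_\infty\geq E$.

\begin{thm}[Nearsightedness]\label{t1}
Assume (H1)--(H3). There is a $c>0$, depending only on $d,J,\kappa,\beta$, with
the following property. For every impurity $V$ and every $0<\delta\leq\gamma$
there is a constant $C$ such that, for all $L\leq\infty$, all unit vectors $\psi$
in the spectral subspace $H_L^V\leq E+\gamma-\delta$, and all $A\in\A_{B_k(x)}$,
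\begin{equation}\label{eq:main}
|(\psi,A\psi)-\omega(A)|\leq C(1+k)^de^{-c\delta r^\beta}\|A\| .
\end{equation}
Here $r$ is the distance from $B_k(x)$ to $\{0\}\cup\Lambda_L^c$, with
$\Lambda_\infty=\Z^d$. In particular (\ref{eq:main}) holds with $\delta=\gamma$ for
every ground state of $H^V_L$, $L<\infty$, and for every minimizer of ${\mathcal E}$.
\end{thm}

Thus a finite range model recovers at the rate $c\gamma$, whatever $V$ is. The
threshold $E+\gamma$ cannot be raised. In the toric code \cite{Ki}, with $V=0$ and
$\gamma=1$, a string running in from the boundary creates one anyon at any chosen
place, and this state has energy exactly $E+\gamma$.

Next we allow frustration. Let $H=\sum_xh_x$ be a finite range model and let
$K=\sum_xk_x$, where the $k_x\in\A$ are selfadjoint and uniformly bounded, and
$\sup_x\|k_x-\E_{B_r(x)}k_x\|$ decays exponentially in $r$. A {\it ground state} of
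a dynamics on $\A$ is an invariant state whose GNS Hamiltonian is nonnegative. For
small $|s|$ the vacuum continues to a gapped ground state $\omega_s$ of the
dynamics generated by $H+sK$. This result of \cite{NSY} is recalled in the Appendix.

\begin{thm}[Weakly frustrated systems]\label{t2}
Let $H$ be a finite range model satisfying (H2) and (H3), and let $K$ be as above.
There is an $s_0>0$ such that for $|s|\leq s_0$ and for every local selfadjoint $V$
the dynamics of $H+sK+V$ has a pure ground state $\rho$ with
\begin{equation}\label{eq:main2}
|\rho(A)-\omega_s(A)|\leq C_\beta(1+k)^de^{-r^\beta}\|A\|,\qquad A\in\A_{B_k(x)},
\end{equation}
for every $\beta<1$. Here $r=\dist(B_k(x),0)$, and $C_\beta$ does not depend on
$A,k,x$.
\end{thm}

Note that $s_0$ is independent of $V$. We call a finite range model a
{\it commuting model} if the $h_x$ commute with one another and have integer
eigenvalues, and if (H3) holds exactly, i.e., the left side of (\ref{eq:ltqo})
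vanishes for $r\geq b$, with $b$ fixed. Then (H2) holds with $\gamma=1$. Kitaev's
quantum double models and the Levin--Wen models are of this kind \cite{Cui,JNPW}.
A {\it stabilizer model} is a commuting model, with a fixed number of qubits per
site, in which each $h_x$ is a sum of projections $(1-g)/2$. The `generators' $g$
are mutually commuting tensor products of Pauli matrices.

\begin{thm}[Persistence of the gap]\label{t3}
In Theorem \ref{t2}, suppose that $H$ is a commuting model with $d=2$, or a
stabilizer model in any dimension. Then $\rho$ can be chosen so that the spectrum
of its GNS Hamiltonian in $[0,1/2)$ consists of isolated eigenvalues of finite
multiplicity. In particular, this ground state is gapped and finitely degenerate.
\end{thm}

{\it Remark:} One cannot insist on finding $\rho$ in the vacuum representation.
In the toric code let $n_v$ and $m_p$ be the projections onto a violated star and a
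violated plaquette, so that $H=\sum n_v+\sum m_p$. Let $\sigma_e$ be the Pauli
matrix on the edge $e=vv'$ that flips both $n_v$ and $n_{v'}$. Then
$T_e=\sigma_e(n_v-n_{v'})^2$ moves an anyon across $e$; compare \cite{NSh}. For
$0<s<1/4$ take $K=-\sum T_e$ and $V=-3n_0+s\sum_{e\ni0}T_e$. The operators $n_0$,
$N=\sum_{v\neq0}n_v$ and $m_p$ are conserved, and
$$
H+sK+V\geq-2n_0+(1-4s)N+\sum m_p .
$$
In the vacuum representation $n_0+N$ is even, so the bottom of the spectrum is in
the sector $n_0=N=1$, $m_p=0$. There the Hamiltonian is $-1$ minus $s$ times the
adjacency operator of $\Z^2\setminus\{0\}$, and its infimum $-1-4s$ is not an
eigenvalue. The state with a single anyon at the origin, which belongs to another
representation, is a gapped ground state.

\section{THE BINDING CONDITION}\label{sec:bind}

The reason for the binding condition is that all the distant terms together
can raise the ground state energy only by a little. We record this in a form that
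allows for the tail of $V$. Put $V_j=\E_{\Lambda_j}V$.

\begin{lm}[Binding]\label{lm:bind}
For every $\delta>0$ there is an $n$ such that
\begin{equation}
H_{\Lambda_n}+V_j\geq E-\delta/2\qquad\mbox{for all }j\geq n .
\end{equation}
\end{lm}

\begin{proof}
Choose $n$ so that $E_n\geq E-\delta/4$, and so that $\|V-V_j\|\leq\delta/4$ for
$j\geq n$.
\end{proof}

If $V\in\A_{\Lambda_n}$ and $\delta\leq\gamma$, this gives (\ref{eq:binding}) for
$H_L^V$ and every cube $X$ disjoint from $\Lambda_n$. Indeed, the left side of
(\ref{eq:binding}) is at most $E$, and the right side is at least
$E-\delta/2+\gamma$. This is the one place where open boundary conditions are
essential. Boundary terms can make the left side exceed $E$ by the energy of an
anyon.

\begin{lm}[Infinite volume]\label{lm:min}
(i) The minimum of ${\mathcal E}$ is $E$, and it is attained at a pure state.
Every weak$^*$ limit point, as $L\to\infty$, of ground states of $H_L^V$ is a
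minimizer.

(ii) If ${\mathcal E}(\rho)<\infty$, then in the GNS representation of $\rho$ the
operators $H^V_L$ converge in the strong resolvent sense to a selfadjoint operator
$H_\infty^V\geq E$.

(iii) A minimizer is a ground state of the dynamics
$\tau_t(A)=\lim_Le^{itH^V_L}Ae^{-itH^V_L}$, and its GNS Hamiltonian is
$H^V_\infty-E$.
\end{lm}

\begin{proof}
(i) Clearly ${\mathcal E}\geq\sup_LE_L=E$. The sets of states
$\{\rho:\rho(H_L^V)\leq E\}$ are weak$^*$ compact and decrease with $L$. The one
with index $L$ contains the ground states of $H^V_{L'}$ for all $L'\geq L$. Hence
their intersection, which is the set of minimizers, is nonempty and contains the
limit points. It is a closed face of the state space, because ${\mathcal E}$ is
affine. Its extreme points exist and are pure.

(ii) Let $\Omega$ be the cyclic vector and let $A\in\A_X$. If $Z\cap X=\emptyset$
then $\rho(A^*h_ZA)\leq\|A\|^2\rho(h_Z)$, and the remaining terms are summable in
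norm. So the increasing sequence of quadratic forms of $H_L^V$ has a finite limit
on the dense set of vectors $A\Omega$. The monotone convergence theorem for forms
\cite{Si} says that the limit form is closed and that the operators converge in the
strong resolvent sense.

(iii) The norm limit defining $\tau_t$ exists by (H1) and the Lieb--Robinson
bound \cite{NSY1}. By (ii), $e^{itH_\infty^V}$ implements $\tau_t$. For a
minimizer, $\Omega$ minimizes the form of $H^V_\infty$, and hence
$H^V_\infty\Omega=E\Omega$.
\end{proof}

\section{EXPONENTIAL DECAY BELOW THE THRESHOLD}\label{sec:decay}

Eigenfunctions of a Schr\"odinger operator below the ionization threshold decay
exponentially \cite{Ag}, and so do entire spectral subspaces, even when the
spectrum there is not discrete \cite{Gr}. The proofs multiply the wave function by
a cutoff in the positions of the particles. We have no particles and no positions.
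In place of the cutoff we apply to the state the part of the Hamiltonian that
lives in the region of interest. By frustration freeness the resulting vector is
certain to have an excitation there.

In this section only (H1) and (H2) are used. Define
\begin{equation}
v=J\sup_{r\geq0}\,(1+r)^{d+2}e^{-\kappa r^\beta/2},\qquad
c_1=\min\Big\{\frac\kappa2,\ \frac1{16v+8}\Big\} .
\end{equation}

\begin{thm}[Weighted energy bound]\label{thm:decay}
Let $X=B_R(x)$ and put $p(Z)=\dist(Z,X^c)$. Let ${\mathcal Z}$ be a finite family
of finite sets that contains all nonempty subsets of $X$. Let $U\in\A$ be
nonnegative and commute with $\A_X$, and set
$$
M=U+\sum_{Z\in{\mathcal Z}}h_Z .
$$
Let $0<\delta\leq\gamma$ and $\mu=c_1\delta$. In any representation, let $\Pi$ be
the spectral projection of $M$ for the interval $[0,\gamma-\delta]$. Then
\begin{equation}\label{eq:decay}
\sum_{Z\in{\mathcal Z}}e^{\mu p(Z)^\beta}\,\Pi h_Z\Pi\leq6\gamma .
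\end{equation}
Consequently, for $t=0,\dots,R$,
\begin{equation}\label{eq:decayQ}
\|Q_{B_{R-t}(x)}\Pi\|^2\leq6e^{-\mu t^\beta} .
\end{equation}
\end{thm}

\begin{proof}
All sums over sets run over ${\mathcal Z}$, and $t$ runs over $0,\dots,R$. Put
$$
w(t)=e^{\mu t^\beta},\qquad W=\sum_Zw(p(Z))h_Z,\qquad m=\|\Pi W\Pi\|<\infty ,
$$
and let $\ell=\lceil2v/\delta\rceil$. Since $\ell\leq(2v+1)/\delta$ we have
$5\ell\mu\leq5/8<\log2$. For integers $i,j\geq0$, therefore,
\begin{equation}\label{eq:w}
w(i+j)\leq e^{\mu j^\beta}w(i),\qquad\mbox{and}\qquad
w(i+j)\leq2w(i)\quad\mbox{if }j\leq5\ell .
\end{equation}

The condition $p(Z)>t$ means that $Z\subset B_{R-t}(x)$. Abbreviate
$H_t=H_{B_{R-t}(x)}$ and $Q_t=Q_{B_{R-t}(x)}$, and define
$$
G_t=\sum_Z\chi_t(Z)h_Z,\qquad\chi_t(Z)=\min\Big\{1,\frac{(p(Z)-t)_+}{\ell}\Big\} .
$$
Then $G_t\in\A_X$ and $0\leq G_t\leq H_t$, so that $G_t=Q_tG_t=G_tQ_t$. By (H2),
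\begin{equation}\label{eq:thr}
M\geq H_t\geq\gamma Q_t .
\end{equation}
Since $W\geq w(t)H_t\geq\gamma w(t)Q_t$, the bound (\ref{eq:decayQ}) follows from
(\ref{eq:decay}). We prove (\ref{eq:decay}) in three steps.

{\bf Step 1.} We bound the squares of the $G_t$ from below. (Squares of weighted
Hamiltonians are familiar from finite size criteria for a gap \cite{GM}.) From
$(G_t-\gamma Q_t)^2\geq0$ and (\ref{eq:thr}) we get $G_t^2\geq\gamma(2G_t-H_t)$.
Hence
$$
\sum_tw(t)G_t^2\geq\gamma\sum_Za(p(Z))h_Z,\qquad
a(p)=\sum_{j=1}^pw(p-j)\big(2\min\{1,j/\ell\}-1\big) .
$$
The terms with $j\leq\ell$ add up to at least $-\ell w(p)$, and the others are
positive. If $p\geq5\ell$, the terms with $\ell<j\leq5\ell$ contribute at least
$2\ell w(p)$, by (\ref{eq:w}), and so $a(p)\geq\ell w(p)$. If $p<5\ell$ then
$w(p)\leq2$, and so $a(p)\geq-\ell w(p)\geq\ell(w(p)-4)$. Since $\sum h_Z\leq M$,
\begin{equation}\label{eq:lower}
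\sum_tw(t)G_t^2\geq\gamma\ell\,(W-4M) .
\end{equation}

{\bf Step 2.} We show that $G_t$ nearly commutes with $M$. Write $Y\sim Z$ if
$Y\cap Z\neq\emptyset$. As $U$ commutes with $G_t$,
$$
[M,G_t]=\sum_{Y\sim Z}\big(\chi_t(Y)-\chi_t(Z)\big)h_Zh_Y .
$$
Now $|(\phi,h_Zh_Y\psi)|^2\leq\|h_Z\|\,\|h_Y\|\,(\phi,h_Z\phi)(\psi,h_Y\psi)$. The
Schwarz inequality in $Z$ gives
\begin{equation}\label{eq:comm}
|(\phi,[M,G_t]\psi)|\leq(\phi,M\phi)^{1/2}\,b_t(\psi),
\end{equation}
where
\begin{align*}
b_t(\psi)^2&=\sum_Z\|h_Z\|\Big(\sum_{Y\sim Z}|\chi_t(Y)-\chi_t(Z)|\,
\|h_Y\|^{1/2}(\psi,h_Y\psi)^{1/2}\Big)^2\\
&\leq J\sum_Z|Z|\,\|h_Z\|\sum_{Y\sim Z}|\chi_t(Y)-\chi_t(Z)|^2\,
e^{-\kappa d_Y^\beta}(\psi,h_Y\psi) .
\end{align*}
In the last line we used the Schwarz inequality in $Y$ and the bound
$\sum_{Y\sim Z}\|h_Y\|e^{\kappa d_Y^\beta}\leq J|Z|$.

Let $Y\sim Z$ and $u=|p(Y)-p(Z)|$. Then $u\leq\max\{d_Y,d_Z\}$. The numbers
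$|\chi_t(Y)-\chi_t(Z)|$ are at most $u/\ell$, their sum over $t$ is at most $u$, and
they vanish for $t\geq p(Y)+u$. With $q(Z)=(1+d_Z)^2e^{\mu d_Z^\beta}$ we obtain from
(\ref{eq:w})
$$
\sum_tw(t)|\chi_t(Y)-\chi_t(Z)|^2\leq\frac{u^2e^{\mu u^\beta}}{\ell}\,w(p(Y))
\leq\frac{q(Y)q(Z)}{\ell}\,w(p(Y)) .
$$
Because $|Z|\leq(1+d_Z)^d$ and $\mu\leq\kappa/2$, we have
$J|Z|q(Z)\leq ve^{\kappa d_Z^\beta}$. We use this first for $Z$, which gives
$\sum_{Z\sim Y}|Z|q(Z)\|h_Z\|\leq v|Y|$, and then for $Y$. The result is
\begin{equation}\label{eq:upper}
\sum_tw(t)b_t(\psi)^2\leq\frac{v^2}{\ell}\,(\psi,W\psi) .
\end{equation}

{\bf Step 3.} The operator $G_t$ takes vectors of energy at most $\gamma-\delta$
into a subspace on which the energy is at least $\gamma$. By Step 2 it changes the
energy very little, so it must be small on such vectors. We make this precise
with the operator equation argument of Davis and Kahan \cite{DK}.

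On the space $\bigoplus_t\Ran Q_t$ let $S=\bigoplus_tQ_tMQ_t$. By (\ref{eq:thr}),
$S\geq\gamma$. Define two maps from $\Ran\Pi$ into this space by
$$
T\psi=\big(w(t)^{1/2}G_t\psi\big)_t,\qquad
\Gamma\psi=\big(w(t)^{1/2}Q_t[M,G_t]\psi\big)_t .
$$
Let $M_0$ be the restriction of $M$ to $\Ran\Pi$, so that
$\|M_0\|\leq\gamma-\delta$. Then $ST-TM_0=\Gamma$, which we write as
$$
S^{1/2}T=S^{-1}(S^{1/2}T)M_0+S^{-1/2}\Gamma .
$$
Taking norms, we find $(\delta/\gamma)\|S^{1/2}T\|\leq\|S^{-1/2}\Gamma\|$. By
(\ref{eq:comm}) and (\ref{eq:upper}), $\|S^{-1/2}\Gamma\|^2\leq v^2m/\ell$. By
(\ref{eq:lower}), $\|S^{1/2}T\|^2\geq\gamma\|T\|^2\geq\gamma^2\ell(m-4\gamma)$. Thus
$$
m-4\gamma\leq\frac{v^2}{\delta^2\ell^2}\,m\leq\frac m4 ,
$$
and $m\leq16\gamma/3$.
\end{proof}

The following special case is the statement made in the introduction. It applies
to impurities of any extent and to any boundary condition.

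\begin{cl}[Binding implies relaxation]\label{cl:bind}
Let $X=B_R(x)$ be contained in a finite set $\Lambda$, and let
$V\in\A_{\Lambda\setminus X}$ be selfadjoint. Suppose that, for some
$0<\delta\leq\gamma$,
$$
\min\spec(H_\Lambda+V)\leq\min\spec(H_{\Lambda\setminus X}+V)+\gamma-\delta .
$$
Then every normalized ground state $\psi$ of $H_\Lambda+V$ satisfies
$\|Q_{B_{R-t}(x)}\psi\|^2\leq6e^{-c_1\delta t^\beta}$ for $t=0,\dots,R$.
\end{cl}

\begin{proof}
Take for $U$ the operator $H_{\Lambda\setminus X}+V$ minus its lowest eigenvalue, and
for ${\mathcal Z}$ the subsets of $\Lambda$ that meet $X$.
\end{proof}

\section{PROOF OF THEOREM \ref{t1}}\label{sec:proof1}

For $L\leq\infty$ let $\Pi_L$ be the spectral projection of $H_L^V$ for
$(-\infty,E+\gamma-\delta]$. In this section the constants $C$ may depend on the
interaction, on $V$ and on $\delta$, but not on $L$ or on the representation.

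\begin{lm}[Distant excitations are rare]\label{lm:rare}
Let $Y$ be a cube and let $r=\dist(Y,\{0\}\cup\Lambda_L^c)$. Then
\begin{equation}\label{eq:rare}
\|Q_Y\Pi_L\|\leq Ce^{-c_1\delta r^\beta/24} .
\end{equation}
\end{lm}

\begin{proof}
Fix a smooth, compactly supported function $0\leq f\leq1$ that equals $1$ on
$[-\|V\|,E+\gamma-\delta]$ and vanishes above $E+\gamma-3\delta/4$. Since
$f(H_L^V)\Pi_L=\Pi_L$, it is enough to prove (\ref{eq:rare}) with $f(H^V_L)$ in place
of $\Pi_L$. By Lemma \ref{lm:min}, $f(H_L^V)\to f(H^V_\infty)$ strongly, so we may
assume $L<\infty$. Let $n$ be as in Lemma \ref{lm:bind}. By enlarging $C$ we may
also assume $r>3n$.

Put $j=\lfloor r/3\rfloor\geq n$, and let $X$ be the cube obtained from $Y$ by
increasing its radius by $j$. Then $X\subset\Lambda_L\setminus\Lambda_j$. We apply
Theorem \ref{thm:decay}, with $\delta/4$ in place of $\delta$, to
$$
U=H_{\Lambda_n}+V_j-E+\delta/2\geq0,\qquad
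{\mathcal Z}=\{Z\subset\Lambda_L:\ Z\not\subset\Lambda_n\} .
$$
Here $M=H_{\Lambda_L}+V_j-E+\delta/2$. The range of $f(H_{\Lambda_L}+V_j)$ therefore
lies in the spectral subspace $M\leq\gamma-\delta/4$, and (\ref{eq:decayQ}) with
$t=j$ gives
$$
\|Q_Yf(H_{\Lambda_L}+V_j)\|\leq\sqrt6\,e^{-c_1\delta j^\beta/8} .
$$
Writing $f$ as a Fourier integral and using Duhamel's formula and (\ref{eq:V}), we
see that
$$
\|f(H_L^V)-f(H_{\Lambda_L}+V_j)\|\leq C\|V-V_j\|\leq Ce^{-\kappa j^\beta} .
$$
Since $j^\beta\geq r^\beta/3-1$ and $c_1\delta\leq\kappa$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $Y=B_{k+\lfloor r/2\rfloor}(x)$ and $A'=A-\omega(A)$. Then
$$
(\psi,A'\psi)=(P_Y\psi,A'P_Y\psi)+(Q_Y\psi,A'P_Y\psi)+(\psi,A'Q_Y\psi) .
$$
By (H3) the first term is at most $C_0(1+k)^de^{-\kappa\lfloor r/2\rfloor}\|A\|$ in
absolute value. The other two are together at most $4\|A\|\,\|Q_Y\psi\|$. The
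distance from $Y$ to $\{0\}\cup\Lambda_L^c$ is at least $r/2$, so Lemma
\ref{lm:rare} yields (\ref{eq:main}) with $c=c_1/48$. The last assertion of the
theorem holds because $E_L\leq E$, and by Lemma \ref{lm:min}(iii).
\end{proof}

\section{TWO DIMENSION BOUNDS}\label{sec:dim}

Decay below a threshold has to be supplemented by a local compactness property
before it says anything about eigenvalues; compare the existence proof for ground
states of atoms coupled to photons in \cite{GLL}. For us the property is that the
states with no excitation outside a given cube span a finite-dimensional space.
This needs an argument, because two such states might differ by an operator
that winds around the cube at a great distance.

Consider a commuting model in an irreducible representation of $\A$. Let
${\mathcal K}_t$ be the joint kernel of all $h_x$ with $x\notin\Lambda_t$.

\begin{lm}[Stabilizer models]\label{lm:stab}
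For a stabilizer model, $\dim{\mathcal K}_t<\infty$.
\end{lm}

\begin{proof}
Let $g_1,\dots,g_N$ be the generators that occur in the $h_x$ with $x\in\Lambda_t$.
Those that occur in the other $h_x$ will be called exterior. If
${\mathcal K}_t\neq\{0\}$, it contains a joint eigenvector $\psi$ of
$g_1,\dots,g_N$, and hence of all generators. By irreducibility the vectors
$\sigma\psi$, with $\sigma$ a finite tensor product of Pauli matrices, span a dense
subspace. Such a vector lies in ${\mathcal K}_t$ if $\sigma$ commutes with all
exterior generators, and is orthogonal to ${\mathcal K}_t$ otherwise.

Suppose that $\sigma$ and $\sigma'$ commute with the exterior generators and have the
same commutation relations with $g_1,\dots,g_N$. Then $\sigma\sigma'$ commutes with
all generators. For a large cube $X$ the exact form of (H3) gives
$\sigma\sigma'P_X=zP_X$ with $|z|=1$, so $\sigma\sigma'P_X$ has nonzero trace in
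$\A_X$. But $P_X$ is a linear combination of products of generators, and
different Pauli products are orthogonal for the trace. Hence $\sigma\sigma'$ is a
multiple of a product of generators, and $\sigma'\psi$ is a multiple of
$\sigma\psi$. It follows that $\dim{\mathcal K}_t\leq2^N$.
\end{proof}

The next proof adapts the entropy argument of Bravyi, Poulin and Terhal
\cite{BPT} to an infinite plane with a hole.

\begin{lm}[Planar models]\label{lm:plane}
For a commuting model with $d=2$, and with $u=t+b$,
$$
\log\dim{\mathcal K}_t\leq\big((2u+1)^2+4b^2\big)\log D .
$$
\end{lm}

\begin{proof}
Let $\psi_1,\dots,\psi_m\in{\mathcal K}_t$ be orthonormal. Adjoin a reference system
$R$ with orthonormal basis $\eta_1,\dots,\eta_m$, and put
$\Psi=m^{-1/2}\sum_j\psi_j\otimes\eta_j$. Let $S(\cdot)$ denote the von Neumann
entropy of a finite subsystem in the state $\Psi$. For a finite set $Y\subset\Z^2$
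let
$$
I(Y)=S(Y)+S(R)-S(YR)
$$
be its mutual information with $R$. By strong subadditivity \cite{LR} and the
triangle inequality for entropy, for disjoint $Y$ and $Y'$,
\begin{equation}\label{eq:ssa}
I(Y)+I(Y')\leq2\log m,\qquad 0\leq I(Y\cup Y')-I(Y)\leq2|Y'|\log D .
\end{equation}

{\bf Step 1.} We claim that $\lim_{N\to\infty}I(\Lambda_N)\geq2\log m$. By
irreducibility and Kaplansky's density theorem, the projection onto $\Psi$ is a
strong limit of operators $0\leq T\leq1$ that act on $R$ and on finitely many
sites. The expectation of $T$ in $\Psi$ tends to $1$. Its expectation in the product
of the two marginals of $\Psi$ tends to $m^{-2}$. Now $I(\Lambda_N)$ is the relative
entropy of these two states restricted to $\Lambda_N$ and $R$. It can only decrease
under the measurement $(T,1-T)$, once $\Lambda_N$ contains the sites on which $T$
acts. This proves the claim.

{\bf Step 2.} Let $B$ be a square, and let $B^b$ be the concentric square whose
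radius is larger by $b$. We claim that
\begin{equation}\label{eq:clean}
I(Y\setminus B)=I(Y)\qquad\mbox{if }B^b\subset Y\mbox{ and }
B^b\cap\Lambda_t=\emptyset .
\end{equation}
Purify the state of $YR$ by a further system $F$. The purifying vector is in the
range of $P_{B^b}$. Hence, if $A\in\A_B$ and $A'$ acts on $RF$, the exact form of
(H3) shows that the expectation of $AA'$ is $\omega(A)$ times that of $A'$. So $B$
and $RF$ are in a product state, and
$$
I(Y\setminus B)=S(R)+S(BRF)-S(BF)=S(R)+S(RF)-S(F)=I(Y) .
$$

{\bf Step 3.} Let $N\geq u$, and let $B_\pm$ be the squares of radius $N$ centered at
$(\pm(u+1+N),0)$. The three sets $B_+^b$, $B_-^b$ and $\Lambda_t$ are disjoint. Define
$$
Y_1=(\Lambda_N\cup B_+^b\cup B_-^b)\setminus(B_+\cup B_-) ,
$$
and let $Y_2$ be the image of $Y_1$ under the exchange of the two coordinates.
Applying (\ref{eq:clean}) twice to each, we get $I(Y_i)\geq I(\Lambda_N)$ for
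$i=1,2$.

A point of $Y_1$ has $|x_2|\leq N+b$, and satisfies at least one of the conditions
$|x_1|\leq u$, $|x_2|>N$, $|x_1|>2N$. The same is true for $Y_2$ with the
coordinates exchanged. At a point of $Y_1\cap Y_2$, therefore, either
$|x_1|,|x_2|\leq u$, or $N<|x_1|,|x_2|\leq N+b$. Thus
$|Y_1\cap Y_2|\leq(2u+1)^2+4b^2$ for all $N$. By (\ref{eq:ssa}),
\begin{align*}
2I(\Lambda_N)&\leq I(Y_1)+I(Y_2\setminus Y_1)+2|Y_1\cap Y_2|\log D\\
&\leq2\log m+2\big((2u+1)^2+4b^2\big)\log D .
\end{align*}
Let $N\to\infty$ and use Step 1.
\end{proof}

\section{PROOF OF THEOREMS \ref{t2} AND \ref{t3}}\label{sec:proof2}

We say that a bounded linear map $\Phi$ of $\A$ is {\it quasi-local} if for every
$\beta<1$ there is a $C_\beta$ such that
\begin{equation}\label{eq:ql}
\|\Phi(A)-\E_{B_{k+r}(x)}\Phi(A)\|\leq C_\beta(1+k)^de^{-r^\beta}\|A\|
\end{equation}
for all $x,k,r$ and $A\in\A_{B_k(x)}$. Let $\tau^s$ be the dynamics of $H+sK$. The
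following lemma is proved in the Appendix.

\begin{lm}[Removal of frustration]\label{lm:ff}
Under the assumptions of Theorem \ref{t2} there is an $s_0>0$ such that for
$|s|\leq s_0$ there are a quasi-local automorphism $\alpha_s$, with
$\omega_s=\omega\circ\alpha_s$, and an interaction $\widetilde h_Z\geq0$ with the
following properties.

(i) The dynamics of $\widetilde h$ is $\alpha_s\circ\tau^s_t\circ\alpha_s^{-1}$.

(ii) $\widetilde h$ satisfies (H1) for every $\beta<1$.

(iii) For every cube $X$, $\widetilde H_X\geq\frac12H_X$, and $\widetilde H_X$ has
the same kernel as $H_X$.
\end{lm}

\begin{proof}[Proof of Theorem \ref{t2}]
By (iii), $\widetilde h$ satisfies (H2) with $\gamma/2$ in place of $\gamma$, and
(H3) with the same projections $P_X$ and the same vacuum $\omega$ as $h$. The
operator $\widetilde V=\alpha_s(V)$ satisfies (\ref{eq:V}) for every $\beta<1$. Let
$\widetilde\rho$ be a pure minimizer of the energy defined by $\widetilde h$ and
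$\widetilde V$, and let $\widetilde E$ and $\widetilde H_\infty$ be the corresponding
objects of Lemma \ref{lm:min}. Put $\rho=\widetilde\rho\circ\alpha_s$.

By (i), $\alpha_s$ carries the dynamics of $H+sK+V$ into that of $\widetilde h$
perturbed by $\widetilde V$. Hence $\rho$ is a pure ground state of the former, and
its GNS Hamiltonian is $\widetilde H_\infty-\widetilde E$. Moreover,
$$
\rho(A)-\omega_s(A)=(\widetilde\rho-\omega)(\alpha_s(A)) .
$$
Choose $\beta'$ with $\beta<\beta'<1$. Replace $\alpha_s(A)$ by
$\E_{B_{k+\lfloor r/2\rfloor}(x)}\alpha_s(A)$, using (\ref{eq:ql}), and apply
Theorem \ref{t1} to this local observable, both with the exponent $\beta'$. The
result is a bound $C(1+k+r)^de^{-c'r^{\beta'}}\|A\|$ with $c'>0$, which implies
(\ref{eq:main2}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Take the same $\rho$, and work in the GNS representation of $\widetilde\rho$, which
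is irreducible. Here $\gamma=1$, so $\widetilde h$ has local gap $1/2$. For
$0<\delta\leq1/2$ let $\Pi$ be the spectral projection of
$\widetilde H_\infty-\widetilde E$ for $[0,1/2-\delta]$. We have to show that $\Pi$
has finite rank.

Let $P^{(t)}$ be the projection onto the space ${\mathcal K}_t$ of the unperturbed
model. The $h_x$ commute and have integer eigenvalues, so
$1-P^{(t)}\leq\sum_{|x|>t}h_x$ as quadratic forms. Also
$h_x\leq\|h_x\|Q_{B_{R_0}(x)}$, and these projections are the same for $h$ and for
$\widetilde h$. Lemma \ref{lm:rare}, applied to $\widetilde h$ and $\widetilde V$
with $\beta=1/2$, gives
$$
\|(1-P^{(t)})\Pi\|^2\leq C\sum_{|x|>t}\|Q_{B_{R_0}(x)}\Pi\|^2\longrightarrow0
\qquad\mbox{as }t\to\infty .
$$
By Lemma \ref{lm:stab} or Lemma \ref{lm:plane}, $P^{(t)}$ has finite rank. Thus
$\Pi$ is a norm limit of operators of finite rank. A compact projection has finite
rank, and the theorem is proved.
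\end{proof}

\appendix

\section{Appendix: REMOVAL OF FRUSTRATION}

The transformation used here is that of Bravyi, Hastings and Michalakis
\cite{BHM} and of Michalakis and Zwolak \cite{MZ}. What we add is a regrouping
that makes all terms nonnegative. We first state the results that are quoted.

The main theorem of \cite[Section 2.2]{NSY} concerns a finite range model whose
vacuum has a gapped GNS Hamiltonian, and which satisfies local gap and topological
order conditions weaker than (H2) and (H3). In our case the GNS Hamiltonian of
$\omega$ has no spectrum in $(0,\gamma)$, by (H2) and Lemma \ref{lm:min} with $V=0$.
The theorem then provides $s_1>0$ and automorphisms $\alpha_s$, $|s|\leq s_1$, such
that

\smallskip
(a) $\omega_s=\omega\circ\alpha_s$ is a ground state of $\tau^s$, and its GNS
Hamiltonian has a one-dimensional kernel and no spectrum in $(0,\gamma/2)$.
\smallskip

The $\alpha_s$ are the spectral flow, with $\alpha_0$ the identity. They are
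generated by an $s$-dependent interaction that decays faster than $e^{-r^\beta}$
for every $\beta<1$, uniformly in $s$; see \cite{BMNS}, \cite[Section VI]{NSY1} and
\cite[Section 3]{NSY}. Consequently

\smallskip
(b) $\alpha_s$ and $\alpha_s^{-1}$ are quasi-local, uniformly in $s$, and
$\|\alpha_s(A)-A\|\leq C|s|(1+k)^d\|A\|$ for $A\in\A_{B_k(x)}$.
\smallskip

There is a real function $\varphi$ with $\int\varphi=1$, whose Fourier transform is
supported in $(-\gamma/2,\gamma/2)$, and which is $O(e^{-|t|^\beta})$ for every
$\beta<1$ \cite{BMNS}. Define $\F_s(A)=\int\varphi(t)\tau^s_t(A)\,dt$. The
Lieb--Robinson bound \cite{NSY1}, together with Duhamel's formula, gives
$\|\tau_t^s(h_x)-\tau_t^0(h_x)\|\leq C|s|(1+|t|)^{d+1}$, and

\smallskip
(c) $\F_s$ is quasi-local, uniformly in $s$, and $\|\F_s(h_x)-\F_0(h_x)\|\leq C|s|$.
\smallskip

Call a bounded family $(O_x)$ {\it localized} if
$\sup_x\|O_x-\E_{B_r(x)}O_x\|=O(e^{-r^\beta})$ for every $\beta<1$. A telescoping sum
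shows that quasi-local maps preserve this property. All bounds below are uniform
in $x$ and in $|s|\leq s_1$.

\begin{proof}[Proof of Lemma \ref{lm:ff}]
{\bf Step 1.} Define
$$
O_x=\alpha_s\big(\F_s(h_x+sk_x)\big)-\F_0(h_x)-e_x ,
$$
with the number $e_x$ chosen so that $\omega(O_x)=0$. By (b) and (c), these
selfadjoint operators form a localized family, and $\|O_x\|\leq C|s|$. By (a) and
the choice of $\varphi$, the cyclic vector of $\omega_s$ is an eigenvector of
$\F_s(A)$ for every $A$. Hence the cyclic vector of $\omega$ is an eigenvector of each
term of $O_x$, and
\begin{equation}\label{eq:kill}
\omega(O_x^2)=0 .
\end{equation}

Let $i{\mathcal L}_s$ be the generator of $\tau^s$. If $A$ is local, or the image of a
local observable under a quasi-local map, then
${\mathcal L}_sA=\sum_x[h_x+sk_x,A]$. Since ${\mathcal L}_s$ commutes with $\tau_t^s$,
this also equals $\sum_x[\tau^s_t(h_x+sk_x),A]$. By the Lieb--Robinson bound the sum
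of the norms of these commutators grows at most polynomially in $t$. We can
therefore integrate against $\varphi$, and obtain
${\mathcal L}_sA=\sum_x[\F_s(h_x+sk_x),A]$. Using this for $s$ and for $0$, we find
for local $A$
\begin{equation}\label{eq:gen}
\alpha_s{\mathcal L}_s\alpha_s^{-1}(A)=\sum_x[h_x,A]+\sum_x[O_x,A] .
\end{equation}

{\bf Step 2.} Fix $x$, and write $P_r$, $Q_r$, $\E_r$ for the objects belonging to
$B_r(x)$. We have $\|O_xP_r\|^2=\|P_rO_x^2P_r\|$. Approximate $O_x^2$ by
$\E_{\lfloor r/2\rfloor}(O_x^2)$, and use (H3) and (\ref{eq:kill}). This shows that
$\|O_xP_r\|=O(e^{-r^\beta})$ for every $\beta<1$. The operators
$$
O_{x,r}=Q_r(\E_rO_x)Q_r\in\A_{B_r(x)}
$$
therefore converge to $O_x$ at the same rate, and $\|O_{x,r}\|\leq C|s|$. Put
$\Delta_{x,r}=O_{x,r}-O_{x,r-1}$, with $O_{x,-1}=0$. Then $O_x=\sum_r\Delta_{x,r}$.
Taking the geometric mean of the two bounds just obtained, we have
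\begin{equation}\label{eq:g}
g(r):=\sup_x\|\Delta_{x,r}\|\leq C_\beta|s|^{1/2}e^{-r^\beta}
\qquad\mbox{for every }\beta<1 .
\end{equation}
Since $Q_{r-1}\leq Q_r$, we have $\Delta_{x,r}=Q_r\Delta_{x,r}Q_r$. By (H2),
\begin{equation}\label{eq:rel}
\pm\Delta_{x,r}\leq g(r)Q_r\leq\gamma^{-1}g(r)H_{B_r(x)} .
\end{equation}

{\bf Step 3.} For a finite nonempty set $Z$ put
$$
\theta_Z=\gamma^{-1}\sum_{(x,r):\,B_r(x)\supset Z}g(r)
\ \leq\ \gamma^{-1}\sum_r(2r+1)^dg(r) .
$$
By (\ref{eq:g}) with $\beta=1/2$, there is an $s_0\leq s_1$ such that
$\theta_Z\leq1/2$ for $|s|\leq s_0$. Define
$$
\widetilde h_Z=(1-\theta_Z)h_Z+
\begin{cases}
\Delta_{x,r}+\gamma^{-1}g(r)H_{B_r(x)}&\mbox{if }Z=B_r(x),\\
0&\mbox{if $Z$ is not a cube.}
\end{cases}
$$
By (\ref{eq:rel}) the second term is nonnegative. It vanishes on the kernel of
$H_X$ whenever $B_r(x)\subset X$. This proves (iii), and (ii) follows from
(\ref{eq:g}).

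In $\sum_Z[\widetilde h_Z,A]$, which converges absolutely for local $A$, the terms
containing $g(r)H_{B_r(x)}$ cancel those containing $\theta_Z$. What remains is the
right side of (\ref{eq:gen}). So the generators of the two dynamics in (i) agree on
local observables. By (ii) and the Lieb--Robinson bound, the local observables are a
core for the generator of the dynamics of $\widetilde h$. The two dynamics
therefore coincide.
\end{proof}

\end{document}
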